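\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\nat{\mathbb N}
\newcommand\Sober{\mathcal S}
\newcommand\T{\mathcal T}
\newcommand\Eval[1]{\llbracket #1\rrbracket}
\newcommand\desc{\rightsquigarrow}
\newcommand\dc{{\downarrow}}
\newcommand\uc{{\uparrow}}

\title{Forward Analysis with Fixed Points:\\
Completions of Inductive and Coinductive Data Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward analysis of a well-structured transition system needs an effective completion of its state space. Such completions have been built one constructor at a time: tuples, words, multisets, finite trees, infinite words. We build them for all data types formed from Noetherian spaces by sums, products, and arbitrarily nested least and greatest fixed points. Every such type, including that of infinite trees, is Noetherian. The points of its sobrification are denoted by finite grammars of an explicit shape, their intersections are computable, and their inclusion is decidable in polynomial time, even when the type is part of the input.
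\end{abstract}

\section{Introduction}

A forward procedure for a well-structured transition system (WSTS) computes with downward-closed sets of states. Finkel and Goubault-Larrecq \cite{FG09} showed that these sets are best written as finite unions of points of the sobrification $\Sober(D)$ of the state space $D$. Their main theorem describes $\Sober(D)$ for every type built from $\nat$ and finite quasi-orders by products, sums, words and multisets, and decides inclusion in $\Sober(D)$ within the polynomial hierarchy.

Data types are usually declared by recursion, not chosen from a list. Words are $\mu Y.\,1+A\times Y$, streams are $\nu Y.\,A\times Y$, and finitely branching trees of possibly infinite depth are $\nu Z.\,A\times\mu Y.(1+Z\times Y)$. We extend the theorem of \cite{FG09} to all such declarations, with any alternation of $\mu$ and $\nu$, and with a single polynomial time inclusion test (Theorem~\ref{thm:main}).

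Greatest fixed points are the main difficulty. Already streams over a well-quasi-order (wqo) may fail to be wqo \cite{Rado}, so one must work with Noetherian topologies. Moreover, closed sets are no longer determined by their finite elements. For example, the finite binary trees, those with countably many branches, and all binary trees will be three different points of the completion. We shall see that closed sets are determined by their \emph{regular} trees, and that regular trees can be handled as finite terms under a gap condition.

\paragraph{\em Related Work.}
The journal version \cite{FG20} of \cite{FG09} adds further constructors, notably finite unranked trees over a Noetherian space. It computes intersections, and gives inclusion tests that are polynomial relative to oracles for the argument types. We therefore claim no new complexity bound for the types of \cite{FG09} alone. Ideals of finite ranked trees are also described in \cite{GS16}. Goubault-Larrecq {\em et al.\/} \cite{Ideal} develop the algorithmics of ideals up to words and multisets, and propose more complex constructors as further work. Infinite words are treated in \cite{InfI}, and transfinite words in \cite{InfII}.

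Hasegawa \cite{Has} and Freund \cite{Fre} put wqos on inductive types; nesting produces Friedman's gap condition \cite{Sim}. Lopez \cite{Lop} proves that inductive types are Noetherian, as are ordinal-branching trees of finite depth. For finite trees with wqo labels, finite descriptions of ideals under the gap condition are due to Nigussie \cite{Nig}, extending \cite{RST}; see also \cite{BN}. Intrigila and Varricchio \cite{IV} show that regular trees over a wqo are wqo, and Ogawa \cite{Oga} studies the gap condition on infinite trees. To our knowledge, neither Noetherianity nor the sobrification was known for trees of infinite depth over a Noetherian space, and no polynomial inclusion test was known for arbitrary nested types, even without $\nu$.

Section~\ref{sec:noeth} shows that infinite trees form a Noetherian space. We describe its completion in Section~\ref{sec:prod}, and compute with it in Section~\ref{sec:incl}. Data types follow in Section~\ref{sec:types}, and we return to wqos in Section~\ref{sec:wqo}.

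\section{Preliminaries}
\label{sec:prelim}

We use the following standard facts \cite{Book}. A space is \emph{Noetherian} if every ascending chain of open sets stabilizes. Its \emph{specialization} quasi-ordering is given by $a\le b$ iff every open set containing $a$ contains $b$; the closure of $\{b\}$ is $\dc b$. A closed set is \emph{irreducible} if it is non-empty and is not the union of two smaller closed sets. The \emph{sobrification} $\Sober(X)$ consists of the irreducible closed subsets of $X$, with open sets $\Diamond U=\{C\mid C\cap U\neq\emptyset\}$. It is sober, its specialization ordering is inclusion, and it depends only on the lattice of open sets of $X$. In a Noetherian space, each closed set is a finite union of irreducible ones. If the space is also sober, each closed set is the downward closure of its finitely many maximal points.

An \emph{S-representation} \cite{FG20} of a Noetherian space $X$ is a recursively enumerable set of codes denoting all the points of $\Sober(X)$, such that inclusion is decidable, and such that $X$ and the intersection of any two points of $\Sober(X)$ can be computed as finite unions of such points.

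\paragraph{\em Trees.}
A \emph{signature} has sorts $1,\dots,d$ and finitely many constructors $f:s_1\times\dots\times s_k\to s$, each with a set $X_f$ of \emph{letters}. Let $X$ be the disjoint sum of the sets $X_f$. Quasi-orderings on $X$ will only relate letters of the same constructor. We write $\T(X)$ for the set of finite or infinite well-sorted trees $a(t_1,\dots,t_k)$ with nodes labeled by letters. A tree is \emph{regular} if it has finitely many distinct subtrees.

Write $u\desc u'$ if $u$ and $u'$ have the same sort $s$, and $u'$ is the subtree of $u$ at the end of a possibly empty path on which no sort smaller than $s$ occurs. We use the same notation for the two end nodes of such a path. Given a quasi-ordering $\le$ on $X$, a \emph{simulation} is a relation $R$ on trees such that
\[
a(t_1,\dots,t_k)\mathrel R u \quad\text{implies}\quad
u\desc b(u_1,\dots,u_k)\ \text{ with } a\le b \text{ and } t_i\mathrel R u_i \text{ for all } i .
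\]
The \emph{gap embedding} $\preceq$ is the largest simulation. With one sort, it is homeomorphic embedding. If $t\preceq u$ and $t\desc t'$, then following the path to $t'$ step by step yields $u\desc u'$ with $t'\preceq u'$. Hence $\preceq$ is transitive. Trees that embed in each other are \emph{equivalent}.

\paragraph{\em The topology.}
Let each $X_f$ be a topological space, and let $\le$ be specialization. A \emph{pattern} is a regular tree $p$ whose letters of constructor $f$ are open subsets $U$ of $X_f$. Let $\langle p\rangle$ be the set of trees in which $p$ embeds, reading $b\in U$ for $a\le b$. We give $\T(X)$ the topology generated by the sets $\langle p\rangle$ and, for each sort, the set of trees of that sort. By the argument for transitivity, $\langle p\rangle$ is upward closed under the gap embedding of \emph{any} quasi-ordering on letters for which the open sets in $p$ are upward closed. In particular, closed sets are downward closed under $\preceq$.

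Call $L\subseteq\T(X)$ \emph{definable} if it is defined by a monadic second-order (MSO) sentence using the child relations and finitely many predicates ``the letter lies in $U$'', with $U$ open. Each $\langle p\rangle$ is definable: guess, for each of the finitely many subtrees of $p$, the set of nodes that simulate it. Rabin's basis theorem \cite{Rabin} states that a non-empty MSO-definable set of trees over a finite alphabet contains a regular tree. Choosing one letter for each satisfiable combination of the predicates, we obtain:
\begin{equation}
\text{every non-empty definable set contains a regular tree.}\tag{R}
\end{equation}

\section{Infinite Trees Are Noetherian}
\label{sec:noeth}

Until Theorem~\ref{thm:noeth}, $X$ need only be quasi-ordered. We first write regular trees as finite expressions, using just one variable $x_s$ per sort.

\begin{definition}[Expression, rank]
The \emph{expressions} of sort $s$ are:
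\begin{itemize}
\item the variable $x_s$;
\item $a(e_1,\dots,e_k)$, where $a$ is a letter of a constructor $s_1\times\dots\times s_k\to s$, each $e_i$ has sort $s_i$, and no $x_r$ with $r>s$ is free in any $e_i$;
\item the \emph{binder} $\nu x_s.e$, where the \emph{body} $e$ has sort $s$, begins with a letter, and has $x_s$ free.
\end{itemize}
The \emph{rank} $\rho(e)$ of an expression of sort $s$ is $2s+1$ if $x_s$ is free in $e$, and $2s$ otherwise.
\end{definition}

A node inherits the sort, free variables and rank of its subexpression. A binder of $x_s$ has rank $2s$, its body has rank $2s+1$, and every node at which $x_s$ is free has rank at least $2s+1$.

View a closed expression as a graph, with edges from each node to its children and a \emph{back edge} from each variable to the body of its binder. Unfolding from a node $w$ and erasing binders and variables gives a regular tree $w^\infty$. A \emph{$\kappa$-walk} is a walk all of whose nodes, ends included, have rank at least $\kappa$. We write $w\to_\kappa w'$ if there is one, possibly of length $0$, from $w$ to $w'$. If $w$ has sort $s$, the trees $u$ with $w^\infty\desc u$ are exactly the trees $w'^\infty$ with $w'$ of sort $s$ and $w\to_{2s}w'$, and $w'$ can be taken to be a letter node.

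\begin{lemma}
\label{lem:expr}
Every regular tree $t$ is equivalent to $e^\infty$ for some closed expression $e$ whose letters occur in $t$.
\end{lemma}
\begin{proof}
Write $t_v$ for the subtree at $v$. Call $w$ a \emph{repeat} if it has a proper ancestor $v$ with $v\desc w$ and $t_v=t_w$. Every infinite branch has a repeat: consider the least sort occurring infinitely often on it. By K\"onig's Lemma, cutting each branch at its first repeat leaves a finite tree. For each such repeat $w$, of sort $s$, let $z(w)$ be its topmost ancestor $z$ with $z\desc w$ and $t_w\desc t_z$. Replace $w$ by $x_s$, and insert one binder $\nu x_s$ above each node of the form $z(w)$.

No sort smaller than $s$ occurs between $z(w)$ and $w$. No node $z(w')$ of sort $s$ lies strictly between them either, since then $z(w)\desc w'$ and $t_{w'}\desc t_{z(w')}\desc t_w\desc t_{z(w)}$, against the choice of $z(w')$. So we obtain a closed expression $e$, in which the back edge from $w$ leads to $z(w)$.

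Relate $t_n$ and $n^\infty$ for each node $n$ of the finite tree. This is a simulation in both directions. At letter nodes that is immediate. At a repeat $w$, with witness $v$, we have $t_w=t_v$ and $w^\infty=z(w)^\infty\desc v^\infty$, so the condition for $(t_w,w^\infty)$ follows from the one at the letter node $v$. Since $t_w\desc t_{z(w)}$, the condition for $(w^\infty,t_w)$ follows from the one at the letter node $z(w)$.
\end{proof}

\begin{lemma}
\label{lem:walk}
In a closed expression:
(a) if $w$ and $w'$ have rank $2s+1$ and $w\to_{2s+1}w'$, then $w'\to_{2s+1}w$;
(b) every closed $2s$-walk of positive length is a $(2s+1)$-walk.
\end{lemma}
\begin{proof}
(a) Let $z$ be the body of the binder of the variable $x_s$ free at $w$. Let $Z$ be the set of nodes reached from $z$ by downward $(2s+1)$-walks. Then $w\in Z$. A variable $x_r$ in $Z$ has $r\ge s$. Its back edge leads to $z$ if $r=s$, since $Z$ contains no binder of $x_s$. If $r>s$, it leads to a node on the path from $z$, since $x_r$ is not free at $z$. So $(2s+1)$-walks do not leave $Z$, and $w'\in Z$. From $w'$, go down to a free occurrence of $x_s$, back to $z$, and down to $w$.

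(b) If $w$ has rank $2s$, then $w$ is not a variable, and no $x_r$ with $r\ge s$ is free at $w$. After its first step, a $2s$-walk from $w$ therefore stays strictly below $w$.
\end{proof}

Embeddings between regular trees now have finite certificates. For an expression $e$ of sort $s$, possibly with free variables, and a node $w$ of sort $s$ in a closed expression, define $e\sqsubseteq w$ by induction on $e$. It holds if there is a node $w'$ of sort $s$ with $w\to_{\rho(e)}w'$ such that:
\begin{enumerate}
\item if $e=a(e_1,\dots,e_k)$, then $w'$ is a letter node $b(w_1,\dots,w_k)$ with $a\le b$ and $e_i\sqsubseteq w_i$ for all $i$;
\item if $e=\nu x_s.e_1$, then $e_1\sqsubseteq w'$.
\end{enumerate}
For $e=x_s$ nothing more is required, so $x_s\sqsubseteq w$ just says that $w$ has rank $2s+1$. In particular, back edges of $e$ are never followed.

\begin{proposition}
\label{prop:cert}
If $e$ is closed, then $e^\infty\preceq w^\infty$ iff $e\sqsubseteq w$.
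\end{proposition}
\begin{proof}
In both directions we attach to each node $v$ of $e$, of sort $s$, a $2s$-walk between nodes $g(v)$ and $g'(v)$ of sort $s$. The root is sent to $w$ by $g$. The children of a letter node $v$ are sent to the children of $g'(v)$, and the body of a binder $v$ is sent to $g'(v)$. Along a downward path of $e$, these walks concatenate.

If $e\sqsubseteq w$, the definition provides such walks, the one at $v$ being a $\rho(v)$-walk. We claim that the pairs $(v^\infty,g(v)^\infty)$ form a simulation. The condition is clear at letter nodes. If $v$ is a binder or a variable of sort $s$, with successor $z$, then $v^\infty=z^\infty$ and $z$ is a letter node, so it suffices to have $g(v)\to_{2s}g(z)$. For a binder this is given. For a variable, the downward path from $z$ to $v$ has ranks at least $2s+1$, so $g(z)\to_{2s+1}g(v)$, and Lemma~\ref{lem:walk}(a) applies.

If $e^\infty\preceq w^\infty$, we choose the walks top-down, maintaining $v^\infty\preceq g(v)^\infty$. At a letter node, use the definition of $\preceq$. At a variable, use the walk of length $0$. At a binder $v$ of sort $s$ with body $z$, let
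\[
W=\{w' \text{ of sort } s\mid g(v)\to_{2s}w',\ z^\infty\preceq w'^\infty\}.
\]
This set is finite and contains $g(v)$. Choose $g'(v)=g(z)$ in $W$ as far along as possible: every element of $W$ reachable from $g(z)$ by a $2s$-walk leads back to $g(z)$ by a $2s$-walk.

It remains to see that the walk chosen at a node $v$ of odd rank $2s+1$ is a $(2s+1)$-walk. Such a node lies on the path from some body $z$ of sort $s$ to a variable $y$ whose back edge leads to $z$. The walks along this path concatenate to a $2s$-walk of positive length from $g(z)$ to $g(y)$. As $z^\infty=y^\infty\preceq g(y)^\infty$, the node $g(y)$ lies in the set $W$ used to choose $g(z)$. So the walk can be closed, and we apply Lemma~\ref{lem:walk}(b).
\end{proof}

The next statement is Friedman's theorem for finite trees \cite{Sim}, and is in \cite{IV} for one sort. We include the usual minimal bad sequence argument, since conventions on gaps vary.

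\begin{proposition}
\label{prop:wqo}
If $X$ is wqo, then $\preceq$ is a wqo on the regular trees.
\end{proposition}
\begin{proof}
We first treat finite trees, by induction on the number of sorts. For a set $Y$ of finite trees of sort $1$, let $F(Y)$ be the set of finite trees whose maximal subtrees of sort $1$ all lie in $Y$. If $Y$ is wqo, so is $F(Y)$. Indeed, a member of sort greater than $1$ becomes a tree over the sorts $2,\dots,d$ when each argument of sort $1$ is moved into the letter of its parent. The new letters range over wqos $X_f\times Y^m$, and embeddings of the new trees give embeddings of the old ones.

So it suffices to treat sort $1$. Suppose $t_0,t_1,\dots$ is a bad sequence of that sort, with each $t_n$ of least possible size given its predecessors. Let $Y$ be the set of proper subtrees of sort $1$ of the $t_n$. Each embeds in the tree it comes from. A bad sequence in $Y$, started at a member coming from $t_n$ with $n$ least, could be appended to $t_0,\dots,t_{n-1}$, contradicting minimality. So $Y$ is wqo. The arguments of the roots of the $t_n$ lie in $F(Y)$, and Dickson's Lemma contradicts badness.

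Now read expressions as finite trees over a new signature whose sorts are the \emph{ranks}. It has a constructor for each symbol $f$, $\nu x_s$ or $x_s$ and each choice of ranks for a node and its children. If a closed expression $e$ gap-embeds in another one $e'$ in this sense, then $e\sqsubseteq e'$, where $e'$ also stands for its root. This is by induction on subexpressions: a step $\desc$ between nodes of rank $\kappa$ is a $\kappa$-walk, and at a binder we extend that walk to the body. Lemma~\ref{lem:expr} and Proposition~\ref{prop:cert} finish the proof.
\end{proof}

\begin{theorem}
\label{thm:noeth}
If $X$ is Noetherian, then so is $\T(X)$.
\end{theorem}
\begin{proof}
Otherwise there are finite intersections $B_0,B_1,\dots$ of subbasic open sets with $B_n\not\subseteq\bigcup_{m<n}B_m$. By (R), pick a regular tree $t_n\in B_n\setminus\bigcup_{m<n}B_m$. Let $\mathcal U_n$ be the finite family consisting of the sets $X_f$ and the open sets in the patterns of $B_0,\dots,B_n$. Let $V_n(a)$ be the intersection of the members of $\mathcal U_n$ that contain $a$. Put
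\[
(m,a)\le(n,b)\quad\text{iff}\quad m\le n\text{ and } b\in V_m(a).
\]
This is a quasi-ordering on $\nat\times X$, because the families $\mathcal U_n$ increase. It is a wqo: given a sequence $(n_i,a_i)$, we may assume $n_i$ non-decreasing, and since the unions $\bigcup_{i<j}V_{n_i}(a_i)$ stabilize, $a_j\in V_{n_i}(a_i)$ for some $i<j$.

Replace each letter $a$ of $t_n$ by $(n,a)$. By Proposition~\ref{prop:wqo}, there are $m<n$ such that $t_m$ embeds in $t_n$ for the quasi-ordering ``$b\in V_m(a)$'' on letters. The members of $\mathcal U_m$ are upward closed for it, so $t_n\in B_m$, a contradiction.
\end{proof}

From now on $X$ is Noetherian. Every open subset of $\T(X)$ is then a finite union of finite intersections of subbasic sets, so every closed set is definable. By (R), \emph{one closed set is included in another as soon as its regular trees are}.

We may also assume $X$ sober. Indeed, the map $a\mapsto\dc a$ induces a map $\T(X)\to\T(\Sober(X))$, and inverse image along it sends the open sets onto the open sets. It also reflects inclusion. To see this, take a tree in $O\setminus O'$, where $O,O'$ are open in $\T(\Sober(X))$ and so involve finitely many sets $\Diamond U$. Replace each of its letters $C$ by a point of $C$ lying in all those $U$ that meet $C$, which exists by irreducibility. The image of the new tree is again in $O\setminus O'$. Thus the two spaces have the same lattice of open sets. This also holds for subspaces defined by a condition on constructors only, since the relabeling preserves them.

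\section{Completions of Spaces of Trees}
\label{sec:prod}

Let $X$ be sober and Noetherian. A \emph{grammar} has finitely many states, a start state, and finitely many productions
\[
q\to a(q_1,\dots,q_k),\qquad q\to \nu x_s.q_1,\qquad q\to x_s .
\]
A \emph{derivation} from $q$ is a finite tree of productions, as usual; it is \emph{complete} if $q$ is the start state. We require that complete derivations spell closed expressions, that each state occurs in one of them, and that all expressions derived from a given state have the same sort and free variables. So states have ranks. Every non-empty regular language of closed expressions of one sort, over finitely many letters, has a grammar. We often identify a derivation with the expression it spells. The \emph{denotation} $\Eval G$ of a grammar $G$ is the closure of $\{e^\infty\mid G\text{ generates }e\}$.

\begin{lemma}
\label{lem:cl}
A regular tree $t$ lies in $\Eval G$ iff $t\preceq e^\infty$ for some $e$ generated by $G$.
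\end{lemma}
\begin{proof}
Closed sets are downward closed, which gives one direction. For the other, let $\Lambda$ be the finite set of letters of $G$. Turn $t$ into a pattern $p$ by replacing each letter $a\in X_f$ by $X_f\setminus\dc\{b\in\Lambda\mid a\not\le b\}$. Then $t\in\langle p\rangle$, so $\langle p\rangle$ contains some $e^\infty$, and this means $t\preceq e^\infty$.
\end{proof}

A downward path is \emph{high} if none of its nodes has smaller rank than the first. A \emph{context} is a derivation with a hole, and its \emph{spine} is the path from the root to the hole. It is high if its spine is. Two states are in the same \emph{component} if there are high contexts from each to the other; they then have equal rank.

Let $\delta$ be a derivation from a state in a component $S$. Its \emph{trunk} is the set of nodes that have a state in $S$ and are reached from the root by a high path. The component $S$ is \emph{branching} if some such trunk has two nodes neither of which is an ancestor of the other. Otherwise each such trunk has a deepest node, the \emph{exit node} of $\delta$, and we call the production at that node an \emph{exit} of $S$.

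\begin{definition}[Product]
\label{def:prod}
A \emph{product} is a grammar such that:
\begin{enumerate}
\item[(P1)] every non-branching component has exactly one exit;
\item[(P2)] each production $q\to x_s$ has a \emph{target} state, which is the state of the body reached by the back edge from any occurrence of the production in any complete derivation.
\end{enumerate}
\end{definition}

Both conditions are checked by reachability and emptiness tests on the grammar. Condition (P1) extends the distinction between linear and branching iterators of finite trees \cite{GS16,FG20}.

A \emph{loop} is a high context from a state to itself. Write $\delta\unlhd\delta'$, and say that $\delta'$ \emph{extends} $\delta$, if $\delta'$ is obtained by repeatedly inserting loops above nodes. Then
\begin{equation}
\delta\unlhd\delta'\ \text{ and }\ \delta'\sqsubseteq w\quad\text{imply}\quad\delta\sqsubseteq w,\tag{E}
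\end{equation}
because the walks attached to the spine of a loop on a state of rank $\kappa$ concatenate to a $\kappa$-walk. For complete derivations, Proposition~\ref{prop:cert} then gives $\delta^\infty\preceq\delta'^\infty$. Merging runs by inserting loops is the idea of amalgamation \cite{ASSZ}. In our setting, a finite invariant tells exactly which derivations can be merged.

The \emph{skeleton} of a derivation $\delta$ from $q$ is $\mathrm{sk}(\delta)=q$ if the component of $q$ is branching. Otherwise it is $(q,p,\mathrm{sk}(\delta_1),\dots,\mathrm{sk}(\delta_k))$, where $p(\delta_1,\dots,\delta_k)$ is the subderivation at the exit node.

\begin{lemma}
\label{lem:sk}
Two derivations have a common extension iff they have the same skeleton. A grammar satisfies (P1) iff any two derivations from the same state have a common extension.
\end{lemma}
\begin{proof}
Let $\delta,\delta'$ be derivations from $q$ with the same skeleton, and let $S$ be the component of $q$. If $S$ is branching, there is a derivation $C[\Box,\Box]$ from $q$ with two holes of state $q$, both reached by high paths. Then $C[\delta,\delta']$ extends $\delta$ and $\delta'$. Otherwise $\delta=C[p(\delta_1,\dots,\delta_k)]$ and $\delta'=C'[p(\delta'_1,\dots,\delta'_k)]$, where $C,C'$ are high contexts from $q$ to the state $r\in S$ of $p$. By induction $\delta_i$ and $\delta'_i$ have a common extension $\zeta_i$. Let $H$ be a high context from $r$ to $q$. Both $C'[H]$ and $H[C]$ are loops, so $C'[H[C[p(\zeta_1,\dots,\zeta_k)]]]$ extends $\delta$ and $\delta'$.

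Conversely, we show by induction on $\delta$ that inserting a loop above a node $v$ preserves the skeleton. We may assume that the component $S$ of the root, of rank $\kappa$, is non-branching. It suffices to show that the exit node $n$ remains the exit node. It remains in the trunk, since inserting a loop keeps high paths high. Suppose that the new trunk has a node $z$ strictly below $n$. Then $z$ belongs to the loop, $v$ is strictly below $n$, and the old path to $v$ is high. If $z$ is on the spine of the loop, then $\kappa\le\rho(v)\le\rho(z)=\kappa$, and the state of $v$ is in $S$. So $v$ was in the trunk, against the choice of $n$. If $z$ is off the spine, inserting the loop twice produces two incomparable trunk nodes, although $S$ is non-branching.

Finally, under (P1), all derivations from a state have the same skeleton, by induction on size. If a non-branching component has two exits, prefixing derivations that use them with high contexts from one of its states gives two different skeletons at that state.
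\end{proof}

\begin{proposition}
\label{prop:dec}
From a grammar $G$ one can compute finitely many products whose languages partition that of $G$. For a fixed signature, this takes doubly exponential time.
\end{proposition}
\begin{proof}
Removing loops preserves skeletons, so each skeleton belongs to a derivation with no non-trivial loop. Let $G$ have $n$ states, $n_\kappa$ of them of rank $\kappa$. In such a derivation, a path of least rank $\kappa$ has at most $n_\kappa$ nodes of that rank, and these cut it into at most $n_\kappa+1$ paths of larger ranks. The height is therefore less than $\prod_\kappa(n_\kappa+1)\le(n+1)^{2d}$. So there are finitely many skeletons, and they can be listed within the stated time.

By Lemma~\ref{lem:sk}, $\mathrm{sk}(p(\delta_1,\dots,\delta_k))$ depends only on $p$ and the $\mathrm{sk}(\delta_i)$: replace the arguments by common extensions. We can thus refine $G$ by using skeletons as states. Its derivations are those of $G$, with each node annotated by the skeleton of its subderivation. Inserting a loop of $G$ changes no existing annotation, and gives the same one to both ends of the loop. So it is a loop insertion in the refined grammar too, and (P1) holds by Lemma~\ref{lem:sk}.

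For (P2), annotate each node $v$ further with a set $E(v)$ of states of the refined grammar. At the root, $E$ is empty. On passing to a child $v$, discard the members of rank greater than $\rho(v)$, and add the state of $v$ if $v$ is a body. Then $E(v)$ has at most one member of each odd rank, and none of even rank. Moreover, $E$ is the same at both ends of a high path between nodes of equal rank $\kappa$: the initial members have rank at most $\kappa$ and survive, while those added have rank greater than $\kappa$ and are discarded.

In particular, loops remain loops, so (P1) persists. And a variable $x_s$ has the same set $E$ as the body of its binder, whose skeleton is the member of $E$ of rank $2s+1$. This gives (P2). We take one product for each skeleton of a complete derivation, keeping only the reachable states.
\end{proof}

\begin{theorem}
\label{thm:prod}
The points of $\Sober(\T(X))$ are exactly the denotations of products. The closed subsets of $\T(X)$ are exactly the definable downward-closed sets.
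\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sk}, the trees $e^\infty$ generated by a product form a directed set under $\preceq$. Since closed sets are downward closed, its closure is irreducible.

Let $L$ be non-empty, definable and downward closed; we may assume that its trees have one sort. Let $\mathcal F$ be the finite family of complements of the open sets used to define $L$. Let $\Lambda$ be the finite set of maximal points of intersections of subfamilies of $\mathcal F$, the empty intersection being $X$. Each letter $a$ lies below some $a^+\in\Lambda$ that belongs to the same members of $\mathcal F$: take a maximal point of $\bigcap\{F\in\mathcal F\mid a\in F\}$ above $a$.

The closed expressions $e$ over $\Lambda$ with $e^\infty\in L$ form a regular language. Indeed, the graph of $e$ is MSO-definable in $e$, and $e^\infty$ is MSO-interpretable in the unfolding of this graph. MSO properties of the unfolding of a graph translate effectively into MSO properties of the graph \cite{CW}, and MSO properties of finite trees are effectively regular \cite{TW}.

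A regular tree $t\in L$ lies below the regular tree $t^+\in L$ obtained by replacing each $a$ by $a^+$. By Lemma~\ref{lem:expr}, $t^+$ is equivalent to some $e^\infty$ with $e$ in this language. By (R) the language is thus non-empty. Let $G$ be a grammar for it. Lemma~\ref{lem:cl} shows that $L$ and $\Eval G$ have the same regular trees. Both are definable, so $L=\Eval G$ by (R). Hence $L$ is closed, and by Proposition~\ref{prop:dec} it is a finite union of denotations of products. This applies to every closed set, and an irreducible one must equal one term of the union.
\end{proof}

For example, take one sort, a constant $c$ and a binary letter $f$. The product $q\to c\mid f(q,q)$ denotes the set of finite trees. The product
\[
q\to c\mid f(q,q)\mid\nu x.r,\qquad r\to f(r',q),\qquad r'\to f(q,y),\qquad y\to x
\]
denotes the set of trees in which the full binary tree does not embed, that is, those with countably many branches. To check this, it is enough to consider trees $e^\infty$. Such a tree has countably many branches iff each binder of $e$ binds a single occurrence, and it then embeds in a generated tree, by induction on $e$. With unary letters $a,b$, the grammar $q\to a(q)\mid b(q)\mid\nu x.a(x)$, auxiliary states omitted, is a product denoting the streams with finitely many $b$'s. Adding $q\to\nu x.b(x)$ creates a second exit, and the denotation splits in two.

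\section{Inclusion and Intersection}
\label{sec:incl}

View a product as a graph on its states, with edges from $q$ to the arguments of its productions and to the targets of its variable productions. We use $\to_\kappa$ in this graph as before.

\begin{definition}[Matching]
A \emph{matching} from a product $P$ to a product $P'$ is a set $R$ of pairs of states of equal sort with the following property. For every $(q,q')\in R$ and every production $p$ of $q$, there is a state $q''$ of the same sort with $q'\to_{\rho(q)}q''$ such that:
\begin{enumerate}
\item if $p$ is $q\to a(q_1,\dots,q_k)$, there is a production $q''\to b(q'_1,\dots,q'_k)$ with $a\le b$ and $(q_i,q'_i)\in R$ for all $i$;
\item if $p$ is $q\to\nu x_s.q_1$, then $(q_1,q'')\in R$.
\end{enumerate}
We write $P\sqsubseteq P'$ if some matching contains the pair of start states.
\end{definition}

This definition has no acceptance condition on infinite branches. The bound on ranks takes its place.

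\begin{theorem}
\label{thm:incl}
For products $P$ and $P'$, $\Eval P\subseteq\Eval{P'}$ iff $P\sqsubseteq P'$. Given the ordering on their letters, this is decidable in polynomial time, uniformly in the signature.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cl} and Proposition~\ref{prop:cert}, the inclusion holds iff for each complete derivation $e$ of $P$ there is one, $e'$, of $P'$ with $e\sqsubseteq e'$. Call a derivation \emph{$N$-large} if it extends all derivations of size at most $N$ from the same state. By Lemma~\ref{lem:sk}, every state of a product has $N$-large derivations for every $N$.

Assume the inclusion. Let $R$ contain $(q,q')$ if each derivation $\delta$ from $q$ satisfies $\delta\sqsubseteq w$ for some node $w$ of state $q'$ in some complete derivation of $P'$. The start pair is in $R$. Fix $(q,q')\in R$ and a production $p$ of $q$. For each $N$, apply the definition of $R$ to $p(\delta_1^N,\dots,\delta_k^N)$, with $N$-large arguments. This gives a $\rho(q)$-walk from a node of state $q'$ to a node $w'_N$, which by (P2) projects to the graph of $P'$. Infinitely many $w'_N$ carry the same production; let $q''$ be its state. Every derivation from the $i$th argument of $p$ is extended by $\delta_i^N$ for one of these $N$. By (E), the pairs required of a matching are in $R$.

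For the converse, we need derivations of $P'$ in which long walks of the graph of $P'$ can be imitated. For a node $w$ of a complete derivation, let $B(w)$ be the least set of nodes that contains $w$ and, with any node, the bodies of the binders of its free variables. Call $w$ \emph{$N$-rich} if the subderivations at all nodes of $B(w)$ are $N$-large. We claim:
\begin{quote}
$(*)$ For every $N$ there is an $M$ such that, for each $M$-rich node $w$ and each production $p$ of its state, some $\rho(w)$-walk leads from $w$ to a node $w'$ that carries $p$ and whose successors are all $N$-rich.
\end{quote}
For each $p$ fix a derivation $p(\delta_1,\dots,\delta_k)$ with $N$-large arguments, and let $M\ge N$ bound their sizes. The subderivation at $w$ extends the one fixed for $p$. So it has the form $C[p(\delta'_1,\dots,\delta'_k)]$, where $C$ is a possibly trivial loop and $\delta_i\unlhd\delta'_i$. Let $w'$ be the node at the hole. It has the same free variables as $w$. They have the same binders too, since a binder of a variable free at $w$ has rank less than $\rho(w)$ and cannot lie on the spine. Hence $B(z)\subseteq B(w)\cup\{z\}$ for each child $z$ of $w'$, and the subderivation at $z$ is $N$-large. If $w'$ is a variable, its successor belongs to $B(w)$. This proves $(*)$.

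Let $R$ be a matching. We show by induction on $\delta$ that, if $\delta$ is a derivation from $q$ and $(q,q')\in R$, then there is an $N$ such that $\delta\sqsubseteq w$ for every $N$-rich node $w$ of state $q'$. For the root production of $\delta$, the matching provides a walk $q'\to_{\rho(q)}q''$, and a production of $q''$ in the letter case. The induction hypothesis provides a common bound for the arguments. Working backwards from that bound, apply $(*)$ once for the final production, if any, and once for each edge of the walk, using (P2) for back edges. This gives $N$, and the walks obtained concatenate to a $\rho(q)$-walk, as required. The root of an $N$-large complete derivation is $N$-rich, so $P\sqsubseteq P'$ implies the inclusion.

To compute the largest matching, start from all pairs of equal sort and repeatedly delete a pair that violates the definition. There are quadratically many pairs, and each test is a reachability problem in the graph of $P'$.
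\end{proof}

\begin{proposition}
\label{prop:inter}
Given an S-representation of $X$, one can compute $\Eval P\cap\Eval{P'}$ as a finite union of denotations of products.
\end{proposition}
\begin{proof}
Compute the set $\Lambda$ of maximal points of the sets $\dc b\cap\dc b'$, where $b$ is a letter of $P$ and $b'$ one of $P'$. A closed expression $e$ is itself a product, with one state per node. By Theorem~\ref{thm:incl}, $e^\infty\in\Eval P$ iff $e\sqsubseteq P$. A top-down tree automaton checks the latter by guessing the free variables of each node and one state of $P$ for it. So we can compute a grammar $G$ for the closed expressions over $\Lambda$ with $e\sqsubseteq P$ and $e\sqsubseteq P'$; if there are none, read $\Eval G=\emptyset$.

Clearly $\Eval G\subseteq\Eval P\cap\Eval{P'}$. A regular tree in the intersection is equivalent to some $e^\infty$ with $e\sqsubseteq P$ and $e\sqsubseteq P'$. Choosing witnesses top-down, each letter node of $e$ is compared with one letter $b$ of $P$ and one letter $b'$ of $P'$. Raising its letter to a maximal point of $\dc b\cap\dc b'$ preserves both matchings, so the tree lies in $\Eval G$. The two closed sets are therefore equal, and we apply Proposition~\ref{prop:dec}.
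\end{proof}

\section{A Hierarchy of Recursive Data Types}
\label{sec:types}

Our types $D$ and atoms $A$ are given by:
\[
\begin{array}{rcll}
D&::=&A\ \mid\ Y&\text{atom, type variable}\\
&\mid&D_1\times\dots\times D_k\ \mid\ D_1+\dots+D_k&\text{product, sum}\\
&\mid&\mu Y.D\ \mid\ \nu Y.D&\text{least, greatest fixed point}\\[3pt]
A&::=&\nat\ \mid\ F&\text{natural numbers, finite quasi-order}\\
&\mid&D^\circledast&\text{finite multisets over a closed type}\\
&\mid&Z&\text{parameter}
\end{array}
\]
A \emph{parameter} is any Noetherian space with an S-representation. Quasi-orders carry the Alexandroff topology, whose open sets are the upward-closed sets.

For multisets we quote \cite{FG09,FG20}. If $D$ is Noetherian and has an S-representation, the same holds of $D^\circledast$ with the sub-multiset topology. When $D$ is a wqo with the Alexandroff topology, this is the Alexandroff topology of multiset embedding. A code consists of a finite set $I$ and a finite list $J$ of codes for $D$. The code $(I,J)$ is included in $(I',J')$ iff each member of $I$ is included in a member of $I'$, and the entries of $J$ not included in any member of $I'$ can be sent injectively to entries of $J'$ that include them.

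A closed type $D$ determines a signature. Number its non-variable subterms in preorder. These numbers are the sorts, and a variable has the sort of its binder. An atom $A$ has one nullary constructor, with letters $A$. A product has one $k$-ary constructor, a sum has $k$ unary ones, and a binder has one unary one, each with a single letter. The \emph{space $D$} is the subspace of $\T(X)$ consisting of the trees of sort $1$ such that, on every infinite branch, the least sort occurring infinitely often is that of a $\nu$. This is the usual description of nested fixed points by a parity condition.

A \emph{product of type $D$} is a product over this signature that has start sort $1$, has codes of the atoms as letters, and uses $\nu x_s$ only when $s$ is the sort of a $\nu$ in $D$.

\begin{theorem}
\label{thm:main}
Let $D$ be any closed data type.
\begin{enumerate}
\item $D$ is Noetherian, and $\Sober(D)$ is the set of products of type $D$, ordered by $\sqsubseteq$, modulo the associated equivalence.
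\item Inclusion and equality in $\Sober(D)$ are decidable in time polynomial in the sizes of $D$ and of the two products, given inclusion oracles for the parameters, if any. Inclusion is P-complete already for one fixed type without parameters.
\item $D$, and the intersection of any two points of $\Sober(D)$, are computable as finite unions of products. So products form an S-representation of $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
By induction on the nesting of $\circledast$, all atoms are Noetherian and have S-representations. By Theorem~\ref{thm:noeth}, the subspace $D$ is Noetherian. As at the end of Section~\ref{sec:noeth}, we may replace the atoms by their sobrifications.

The set $D$ is definable. It is downward closed: an embedding carries an infinite branch with least recurring sort $s$ to a branch on which $s$ recurs and smaller sorts eventually disappear. So $D$ is closed by Theorem~\ref{thm:prod}, and $\Sober(D)$ consists of the denotations of products included in $D$.

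Next, $e^\infty$ has a branch with least recurring sort $s$ iff $e$ contains a binder $\nu x_s$. One direction follows by cycling through a back edge. For the other, such a branch yields a closed $2s$-walk of positive length through a node of sort $s$, and $x_s$ is free at that node by Lemma~\ref{lem:walk}(b). Hence $\Eval P\subseteq D$ iff $P$ is of type $D$. With Theorem~\ref{thm:incl}, this proves (1).

For (3), Proposition~\ref{prop:inter} handles intersections. Consider the closed expressions of sort $1$ that use only maximal letters and permitted binders. By Lemma~\ref{lem:expr} and the previous paragraph, $D$ is empty if there are none, and otherwise is the denotation of a grammar generating them. Apply Proposition~\ref{prop:dec} to that grammar.

For (2), tabulate inclusion between all pairs of codes of equal type occurring in the two inputs, innermost first. There are polynomially many pairs. Each entry is obtained from earlier ones in polynomial time: by Theorem~\ref{thm:incl} for products, by bipartite matching for multisets, and directly or by an oracle for the other atoms.

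For hardness, take $\mu Y.\,1+1+Y\times Y+Y\times Y$, where $1$ is a one-point atom, and read its elements as formulas over $\mathsf{false},\mathsf{true},\wedge,\vee$. Evaluating monotone circuits is P-complete \cite{Gol}. By padding with gates $g\wedge g$, we may assume that all paths from the output to an input cross the same number $n$ of $\wedge$-gates. Let $u$ be the unfolding of the circuit, $t_0=\mathsf{true}$, and $t_{i+1}=t_i\wedge t_i$. Then $t_n\preceq u$ iff $u$ is true, by induction on $u$. At a disjunction, $t_n$ must embed in one argument. At a conjunction, the arguments have too few $\wedge$'s for that, so $t_{n-1}$ must embed in both. The ideals $\dc t_n$ and $\dc u$ have acyclic products with one production per state, computable in logarithmic space.
\end{proof}

The known constructions are instances. With $D^*=\mu Y.\,1+D\times Y$, the embedding $\preceq$ is the subword ordering, so we recover all the types of \cite{FG09}; the topologies agree by Proposition~\ref{prop:idl} below. On $\mu Y.\,A\times Y^*$ it is Kruskal's ordering. On $\nu Y.\,A\times Y$, a pattern asks for a finite subword in $U_1\cdots U_n$ and for infinitely many letters in each of $V_1,\dots,V_m$, which gives the topology on streams of \cite{InfI}. New instances include the possibly infinite trees $\nu Y.\,A\times Y^*$, and mixed types such as $\nu Y.\,\mu Y'.\,1+A\times Y'\times Y$, the binary trees in which no branch eventually always goes left. Other known constructions, such as powersets or Zariski spectra \cite{FG20}, can be supplied as parameters.

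\section{Back to Wqos, or: Domains of Limits for Recursive Types}
\label{sec:wqo}

The states of a WSTS should be finitely presented and well-quasi-ordered. Let $D_{\mathrm{reg}}$ be the set of regular elements of $D$, presented up to equivalence by closed expressions. It is all of $D$ when $\nu$ does not occur. An \emph{ideal} is a directed downward-closed set. The ideals of a wqo are the points of its sobrification, and they form its least weak adequate domain of limits \cite{FG09}.

\begin{proposition}
\label{prop:idl}
Suppose that the atoms of $D$ are wqos with the Alexandroff topology. Then $D_{\mathrm{reg}}$ is wqo, its topology is the Alexandroff topology, and $C\mapsto C\cap D_{\mathrm{reg}}$ is an order-isomorphism from $\Sober(D)$ onto its ideals.

Suppose also that in each atom one can compute, from $a$, a code for $\dc a$ and a decomposition of the complement of $\uc a$. Then one can convert, in both directions, between finite unions of products and descriptions of downward-closed sets by finitely many excluded elements.
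\end{proposition}
\begin{proof}
$D_{\mathrm{reg}}$ is wqo by Proposition~\ref{prop:wqo}. For regular $t$ we have $\uc t=\langle p\rangle$, where $p$ replaces each letter $a$ by $\uc a$. So the topology is Alexandroff. Closed subsets of $D$ are determined by their regular trees, so $D$ and $D_{\mathrm{reg}}$ have the same lattice of closed sets.

Under the further assumption, the proof of Theorem~\ref{thm:prod} is effective for $L=D\setminus(\uc t_1\cup\dots\cup\uc t_n)$, since the finite set $\Lambda$ is computable. In the other direction, enumerate finite sets of expressions, convert each, and test equality with the given union. The test is effective, because an irreducible set is included in a finite union of closed sets only if it is included in one of them. The search ends because $D_{\mathrm{reg}}$ is wqo.
\end{proof}

So inclusion, union, intersection and complement are all computable on the upward-closed and downward-closed subsets of $D_{\mathrm{reg}}$. This is the kind of effectiveness sought for trees in \cite{Ideal}, here for nested and cyclic data as well. Forward procedures on such a state space still need the lifted transitions of the particular system to be computable, as in \cite{FG09}.

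Our constructions also decide whether a regular language of finite ordered trees over a finite alphabet is directed: decompose it by Proposition~\ref{prop:dec}, and test whether one product includes the others. For a fixed signature, this takes doubly exponential time, with or without gaps. For homeomorphic embedding, Carter \cite{Car} proves decidability through a construction bounded by a tower of exponentials.

\section{Conclusion and Perspectives}

Effective completions exist for all types built from Noetherian atoms with S-representations by sums, products, $\mu$ and $\nu$. One notion of product describes their points, and one polynomial algorithm compares them. The method is to reduce closed sets to their regular trees, and regular trees to finite expressions with twice as many sorts.

Two limits should be noted. We allow multisets only over closed types, so unordered trees such as $\nu Y.\,A\times Y^\circledast$ are not covered. And the polynomial bound concerns inclusion only. Decomposing a grammar can require doubly exponentially many products, as the complete binary trees of height $n$ with two kinds of leaves show, and we have not determined the exact cost of intersection.

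\end{document}
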